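\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dpp}{\frac{dp}{2\pi}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Best possible distribution of the single-time estimators\\ of a Brownian or fractional Brownian diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimators of the diffusion coefficient $D$ of one $d$-dimensional Brownian or fractional Brownian trajectory that are sums, or integrals over $t_0\le t\le T$, of arbitrary functions of the instantaneous position. Boyer, Dean, Mej\'{\i}a-Monasterio and Oshanin showed that a suitably weighted square of the position gives an ergodic estimator, with a variance of order $1/\ln(T/t_0)$. We prove that nothing in the larger class does better, for any Hurst index and any number of frames. No assumption is made on the bias or the moments of the estimator. A relative accuracy $\delta$ requires $T/t_0$ to be exponentially large in $\delta^{-2}$. As $t_0/T\to0$, every regular estimator is the least-squares one plus an independent error, and the least-squares one is locally minimax with the sharp constant. It also has the smallest possible tails among ergodic estimators: for Brownian motion, the probability of missing $D$ by a factor $v$ is at least $(t_0/T)^{d(v-1)^2/8v+o(1)}$. The proofs rest on a comparison inequality for Gaussian processes with equal single-time distributions, obtained by making the covariance complex. Finally, we show that a ratio of two single-time integrals can escape these bounds.
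\end{abstract}

\tableofcontents

\section{Introduction}

A single particle tracking experiment often yields only one usable trajectory, and the transport coefficients of the medium must then be read from that record alone \cite{saxton}. A fitted diffusion coefficient is in this situation a random variable, and it can be widely dispersed even for ordinary Brownian motion \cite{boyerdean}. One therefore wants to know which fitting procedure has the narrowest distribution, and whether a slow convergence is the fault of a particular procedure or of the kind of data that it uses.

We consider a $d$-dimensional fractional Brownian motion $\B_t$ with a known Hurst index $H\in(0,1)$. Its components are independent centred Gaussian processes with
\begin{equation}
\E_D\{B_tB_{t'}\}=D\left(t^{2H}+t'^{\,2H}-|t-t'|^{2H}\right),
\end{equation}
so that $H=1/2$ is Brownian motion. We write $\Prob_D$ for its law. The trajectory is observed for $t_0\le t\le T$, and we put $\epsilon=t_0/T$ and $L=\ln(1/\epsilon)$.

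For $H=1/2$, Boyer, Dean, Mej\'{\i}a-Monasterio and Oshanin \cite{source} computed the distribution of the least-squares estimators proportional to $\int\omega(t)\B_t^2\,dt$ with $\omega(t)=(t_0+t)^{-\alpha}$. They found that it collapses onto $D$ as $\epsilon\to0$ only for $\alpha=2$. They also minimised the variance over all weights, and obtained the relative variance $4/[d(2+L)]$ in the continuum limit \cite{source,fits}. For general $H$ they examined the power-law weights \cite{fbm} and singled out $\alpha=1+2H$. With a sharp cut-off in place of the lag, this estimator is
\begin{equation}\label{Dhat}
\Dh=\frac{1}{2dL}\int_{t_0}^T\frac{\B_t^2}{t^{1+2H}}\,dt ,
\end{equation}
and its relative variance is asymptotic to $C_H/(dL)$, where
\begin{equation}\label{CH}
C_H=\int_0^1\frac{\left(1+x^{2H}-(1-x)^{2H}\right)^2}{x^{1+2H}}\,dx,\qquad C_{1/2}=4 .
\end{equation}

Two-time estimators, which are built from increments, converge much faster \cite{deng,michalet}. The optimisations just described leave open whether single-time data must converge so slowly, because they compare only quadratic functionals, and compare them through the variance. Here we allow all \emph{single-time estimators}
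\begin{equation}\label{sum}
S=\sum_{j=1}^nF_j(\B_{t_j}),\qquad t_0\le t_1<\dots<t_n\le T,
\end{equation}
with arbitrary real Borel functions $F_j$, together with their limits as defined in Section~\ref{interp}. Such an estimator may be biased and need not have a mean. We prove three results, for every $H\in(0,1)$ and $d\ge1$.

\begin{enumerate}
\item[(A)] \emph{Width.} There is a constant $K_H$ such that, for every $L>0$, every single-time $S$, all $D,D'>0$ and all real $\theta$,
\begin{equation}\label{A}
\left|\E_{D'}\{e^{i\theta S}\}-\E_D\{e^{i\theta S}\}\right|\le K_H\sqrt{d(1+L)}\;|\ln(D'/D)| .
\end{equation}
Hence the relative accuracy is at best of order $[d(1+L)]^{-1/2}$, however many frames are used.

\item[(B)] \emph{Tails.} Call a family $S_L$ \emph{ergodic} if $S_L\to D$ in $\Prob_D$-probability for every $D$ as $L\to\infty$. Every ergodic family of single-time estimators satisfies
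\begin{equation}\label{B}
\begin{aligned}
\Prob_D(S_L\ge vD)&\ge\epsilon^{I(v)+o(1)}\quad\text{for } v>1,\\
\Prob_D(S_L\le vD)&\ge\epsilon^{I(v)+o(1)}\quad\text{for } 0<v<1,
\end{aligned}
\end{equation}
with $I(v)$ given by Eq.~\eqref{I}. Equality holds for $\Dh$.

\item[(C)] \emph{Limiting distribution.} Let $D_h=D(1+h/\sqrt L)$, and let $Z$ be a centred Gaussian variable with variance $C_H/d$. For every family of single-time estimators, and every even loss $w\ge0$ that is non-decreasing on $[0,\infty)$,
\begin{equation}\label{C}
\lim_{k\to\infty}\ \liminf_{L\to\infty}\ \sup_{|h|\le k}\ \E_{D_h}\left\{w\left(\sqrt L\,\frac{S_L-D_h}{D}\right)\right\}\ge\E\{w(Z)\}.
\end{equation}
Equality holds for $\Dh$ if $w$ grows at most polynomially. Suppose also that $S_L$ is \emph{regular}, meaning that the law of $\sqrt L(S_L-D_h)/D$ under $\Prob_{D_h}$ has the same limit for all $h$. Then $\sqrt L(S_L-\Dh)$ converges in law under $\Prob_D$ and is asymptotically independent of $\sqrt L(\Dh-D)$.
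\end{enumerate}

Statements (B) and (C) have the form of the classical bounds of Bahadur \cite{bahadur} and of H\'ajek and Le Cam \cite{hajek,vw}. Those bounds give nothing when applied directly, since the laws $\Prob_D$ are mutually singular on any window. The closest statistical work known to us is that of Kessler, Schick and Wefelmeyer \cite{ksw}, who found the information carried by the invariant law of a Markov chain whose transitions are left unspecified. There the estimator is \emph{assumed} to behave regularly under perturbations of the dynamics. Our main step is to prove that the additive form \eqref{sum} enforces such behaviour, even without the Markov property. The constant $C_H$ is from \cite{fbm}, and the large deviations of $\Dh$ itself are an instance of a theorem of Bryc and Dembo \cite{bryc}. What is new is that they cannot be improved.

In Section~\ref{interp} we define and interpret the class of estimators, and in Section~\ref{basic} we introduce an auxiliary Gaussian process. Section~\ref{char} contains the comparison inequality. Results (A), (B) and (C) are derived in Sections~\ref{width}, \ref{tails} and \ref{dist}, respectively. Section~\ref{ratio} shows that they do not extend to ratios, and Section~\ref{conc} gives our conclusions.

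\section{Physical interpretation of the single-time estimators}\label{interp}

In Eq.~\eqref{sum} each frame is scored on its own and the scores are added. The weighted least-squares fits correspond to $F_j(\mathbf x)=\omega_j\mathbf x^2$. Other choices give truncated squares, absolute displacements and residence times. The functions $F_j$ may depend on $H$, $t_0$ and $T$, but not on the unknown $D$.

To include continuous records, we call a Borel functional $S$ of the path on $[t_0,T]$ \emph{single-time} if, for each pair $D,D'$, some sequence of sums \eqref{sum} converges to $S$ in probability under both $\Prob_D$ and $\Prob_{D'}$. This covers every integral $\int F(t,\B_t)\,\mu(dt)$ that converges absolutely almost surely for all $D$. Indeed, take $\mu$ to be a probability measure and draw $\tau_1,\tau_2,\dots$ independently from it. By the law of large numbers and Fubini's theorem, for almost every such sequence $n^{-1}\sum_{j\le n}F(\tau_j,\B_{\tau_j})$ converges to the integral under both laws.

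These estimators do see the short-time motion, since they include differences $F(\B_{t+\tau})-F(\B_t)$ with $\tau$ very small and $F$ very large or irregular. They may also have an infinite variance and yet a narrow distribution. A bound on the variance therefore cannot settle the question of ergodicity, and we shall work with characteristic functions.

If $S$ is single-time, then so is $D^{-1}S[\sqrt D\,\B]$, and its law under $\Prob_v$ is that of $S/D$ under $\Prob_{vD}$. In all proofs we may thus take the reference value of $D$ to be $1$.

\section{Basic notations and definitions}\label{basic}

Below, $c$ and $K$ denote positive constants that may change from line to line. They depend only on $H$ and, when a parameter $v$ is present, on a compact subset of $(0,\infty)$ containing it.

Following Lamperti \cite{lamperti}, we set $t=t_0e^s$ and $\X_s=\B_t/(\sqrt2\,t^H)$ for $0\le s\le L$. The components of $\X$ are stationary, with covariance $Dr(s-s')$, where
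\begin{equation}
r(s)=\cosh(Hs)-\tfrac12\left(2\sinh(|s|/2)\right)^{2H}.
\end{equation}
The function $r$ decays exponentially. In these variables
\begin{equation}
\Dh=\frac1{dL}\int_0^L\X_s^2\,ds,\qquad C_H=2\int_{-\infty}^\infty r^2(s)\,ds .
\end{equation}
The lagged weight $(t_0+t)^{-1-2H}$ of \cite{source,fbm} replaces the indicator of $[0,L]$ by a function at bounded $L^1$ distance from it. This changes $\Dh$ by $O(D/L)$ in mean, which is invisible on the scale $L^{-1/2}$.

A beta integral gives
\[
\int_0^\infty e^{-zs}r(s)\,ds=\frac{z}{z^2-H^2}-\frac{\Gamma(2H+1)\Gamma(z-H)}{2\Gamma(z+H+1)} .
\]
Setting $z=ip$ and using the reflection formula, we recover the known spectral density (see, e.g., \cite{lifshits})
\begin{equation}
f(p)=\int r(s)e^{-ips}\,ds=\frac{\Gamma(2H+1)\sin(\pi H)}{\pi}\,\cosh(\pi p)\,|\Gamma(-H+ip)|^2 .
\end{equation}
It is smooth, even and positive. With $\langle p\rangle=(1+p^2)^{1/2}$, Stirling's formulae for $\Gamma$ and $\Gamma'/\Gamma$ give
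\begin{equation}\label{symbol}
c\langle p\rangle^{-1-2H}\le f(p)\le K\langle p\rangle^{-1-2H},\qquad |f'(p)|\le K\langle p\rangle^{-2-2H}.
\end{equation}

Next, for $\lambda<1/f_{\max}$, where $f_{\max}=\max f$, we define
\begin{equation}\label{flambda}
f_\lambda=\frac{f}{1-\lambda f},\qquad v(\lambda)=\int f_\lambda(p)\,\dpp .
\end{equation}
The function $v(\lambda)$ is smooth, with $v'>0$, $v(0)=1$ and $v'(0)=C_H/2$. It tends to $0$ as $\lambda\to-\infty$. It diverges as $\lambda\to1/f_{\max}$, because $f_{\max}-f(p)\le K|p-p_0|$ near a maximum $p_0$. Each $v>0$ thus determines a unique $\lambda$, and from now on the two are related in this way.

The \emph{auxiliary process} has $d$ independent stationary Gaussian components with spectral density $f_\lambda$. Its paths are continuous, since $f_\lambda\le Kf$. We denote its law on $[0,L]$ by $\Pt_v$ and its expectation by $\Et_v$. It has the same single-time distribution as $\Prob_v$, but the same high-frequency behaviour as $\Prob_1$. Finally, with $a=f_\lambda/f-1=\lambda f_\lambda$, we set
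\begin{equation}\label{I}
I(v)=\frac d2\int\left[a-\ln(1+a)\right]\dpp=\frac d2\left[\lambda v+\int\ln(1-\lambda f)\,\dpp\right].
\end{equation}
This is a continuous function of $v$, and $I(v)\le Kd(v-1)^2$.

\section{The characteristic function of the estimators}\label{char}

The distributions in \cite{source} were obtained from the harmonic oscillator with a time-dependent frequency. For a general $F_j$ there is no such explicit solution, but $e^{i\theta S}$ is still a product of factors of modulus one. Nelson \cite{nelson} exploited this to continue Wiener integrals to complex values of the mass. In the absence of a Markov semigroup we use time-ordered products of oscillator operators, a representation familiar from the theory of Feynman integrals \cite{albeverio}. We show first that a single-time estimator hardly distinguishes $\Prob_v$ from $\Pt_v$, and then that $\Pt_v$ has a tractable density with respect to $\Prob_1$.

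\subsection{Products of single-time functions for a complex covariance}

Fix $s_1<\dots<s_n$ and trigonometric polynomials $g_j(\mathbf x)=\sum_\xi c_j(\xi)e^{i\xi\cdot\mathbf x}$ on $\mathbb R^d$ with $\sup|g_j|\le1$. For an even complex function $\rho$ with $\rho(0)$ real, define the finite sum
\begin{equation}\label{Phi}
\Phi[\rho]=\sum_{\xi_1,\dots,\xi_n}\ \prod_jc_j(\xi_j)\ \exp\Big(-\frac12\sum_{j,k}\rho(s_j-s_k)\,\xi_j\cdot\xi_k\Big).
\end{equation}
When $\rho$ is a real covariance, this is the Gaussian expectation of $G=\prod_jg_j(\X_{s_j})$. In general, put $\rho^\sharp(s)=\rho(s)$ for $s\ge0$ and $\rho^\sharp(s)=\overline{\rho(s)}$ for $s<0$.

Suppose that $\rho^\sharp$ is positive definite. Then there are vectors $y_j\in\mathbb C^n$ with $\langle y_j,y_k\rangle=\rho(s_k-s_j)$ for $j\le k$, the scalar product being antilinear in its first argument. Take $nd$ oscillators with annihilation operators $b_m$ and ground state $|0\rangle$. For $y\in\mathbb C^n\otimes\mathbb C^d$, the unitary Weyl operators $W(y)=\exp\big(i\sum_m(\bar y_mb_m+y_mb_m^\dagger)\big)$ satisfy
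\begin{equation}\label{weyl}
W(y)W(y')=e^{-i\im\langle y,y'\rangle}W(y+y'),\qquad\langle0|W(y)|0\rangle=e^{-|y|^2/2}.
\end{equation}
Repeated use of these identities gives
\[
\langle0|W(y_1\otimes\xi_1)\cdots W(y_n\otimes\xi_n)|0\rangle
=\exp\Big(-\frac12\sum_j|y_j|^2|\xi_j|^2-\sum_{j<k}\langle y_j,y_k\rangle\,\xi_j\cdot\xi_k\Big),
\]
which is the exponential in Eq.~\eqref{Phi}. Hence $\Phi[\rho]=\langle0|G_1\cdots G_n|0\rangle$, where $G_j=\sum_\xi c_j(\xi)W(y_j\otimes\xi)$.

For a fixed $j$ the phase in Eq.~\eqref{weyl} vanishes, so $\xi\mapsto W(y_j\otimes\xi)$ is a continuous unitary representation of $\mathbb R^d$. By the spectral theorem, $\|G_j\|\le\sup|g_j|\le1$. We conclude that
\begin{equation}\label{bound}
|\Phi[\rho]|\le1\quad\text{whenever $\rho^\sharp$ is positive definite},
\end{equation}
whatever the number and the spacing of the times.

\subsection{Comparison with the auxiliary process}\label{compare}

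Fix $v\ne1$ and put
\[
q=f_\lambda-vf=(1-v)f+\lambda ff_\lambda,\qquad\kappa(s)=\int q(p)e^{ips}\,\dpp .
\]
The two processes have the same variance, so $\int q\,dp=0$ and $\kappa(0)=0$. We apply Eq.~\eqref{bound} to $\rho_z=vr+z\kappa$. For $z=x+iy$, the function $\rho_z^\sharp=vr+x\kappa+iy\sgn(s)\kappa$ has the spectral density
\begin{equation}\label{density}
vf+xq+y\,\Hil q,\qquad\Hil q(p)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{q(p')}{p-p'}\,dp' .
\end{equation}

We need to show that the Hilbert transform $\Hil q$ decays as fast as $f$. By Eq.~\eqref{symbol},
\[
|q|\le K|v-1|\langle p\rangle^{-1-2H},\qquad|q'|\le K|v-1|\langle p\rangle^{-2-2H}.
\]
These bounds give $|\Hil q|\le K|v-1|$ for $|p|\le1$. For $p\ge1$, we use that $q$ is even and has zero integral to write
\[
\pi\Hil q(p)=\mathrm{p.v.}\!\int_0^\infty\frac{2p\,q(p')}{p^2-p'^2}\,dp'
=\frac2p\ \mathrm{p.v.}\!\int_0^\infty\frac{p'^2q(p')}{p^2-p'^2}\,dp' .
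\]
In the last integral, the range $p'<p/2$ contributes at most $K|v-1|p^{-2H}$ because $H<1$. So does the range $p'>3p/2$, because $H>0$. The remaining principal value is at most $p$ times the largest modulus of the derivative of $p'^2q(p')/(p+p')$ on $[p/2,3p/2]$, which gives the same bound. Since $\Hil q$ is odd, we have $|\Hil q|\le K|v-1|\langle p\rangle^{-1-2H}$ everywhere. Therefore
\begin{equation}\label{eta}
\eta=\sup_p\frac{\sqrt{q^2+(\Hil q)^2}}{\min(vf,f_\lambda)}\le K|v-1| .
\end{equation}

For $x\in[0,1]$ we have $vf+xq\ge\min(vf,f_\lambda)$. The density \eqref{density} is thus non-negative throughout the disc of radius $1/\eta$ about any point of $[0,1]$. On each such disc the entire function $\Phi(z)=\Phi[\rho_z]$ is bounded by $1$. The Schwarz--Pick inequality at the centre gives
\[
|\Phi'(x)|\le\eta\left(1-|\Phi(x)|^2\right)\le2\eta\left(1-\re\Phi(x)\right),\qquad0\le x\le1 .
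\]
It follows that $1-\re\Phi(x)\le e^{2\eta x}(1-\re\Phi(0))$. We insert this on the right and integrate over $[0,1]$. Since $\Phi(0)=\E_v\{G\}$ and $\Phi(1)=\Et_v\{G\}$, we obtain the comparison inequality
\begin{equation}\label{key}
\left|\Et_v\{G\}-\E_v\{G\}\right|\le\left(e^{2\eta}-1\right)\left(1-\re\E_v\{G\}\right).
\end{equation}

Under both laws, each $\X_s$ has the same Gaussian distribution $\gamma$. Every Borel function with $|g|\le1$ is a limit in $L^1(\gamma)$ of trigonometric polynomials bounded by $1$: approximate it by a continuous function of compact support, periodise, and take Fej\'er means. So Eq.~\eqref{key} holds for all Borel $g_j$ with $|g_j|\le1$, and in particular for $G=e^{i\theta S}$ with $S$ a sum \eqref{sum}.

We show next that $\Pt_v$ is equivalent to $\Prob_1$. Sums that converge under $\Prob_1$ and $\Prob_v$ then converge under $\Pt_v$ as well. Consequently, \emph{Eq.~\eqref{key} holds with $G=e^{i\theta S}$ for every single-time $S$, and $\eta$ does not depend on $S$, $\theta$ or $L$.}

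\subsection{The likelihood of the auxiliary process}\label{likelihood}

Let $\mathcal V$ be the closed real span, in $L^2(f\,dp/2\pi)$, of the functions $e_s(p)=e^{ips}$ with $0\le s\le L$. Under $\Prob_1$, the map $e_s\mapsto X_s$ identifies $\mathcal V$ isometrically with the linear span of one component of $\X$.

Choose a smooth function $0\le\chi\le1$ that equals $1$ on $[0,L]$, vanishes outside $[-1,L+1]$, and has $\|\chi'\|_2,\|\chi''\|_2\le K$. Let $\hat\chi$ be its Fourier transform. The identity
\[
\varphi(p)=\int\hat\chi(y)\varphi(p+y)\,\frac{dy}{2\pi}
\]
holds for $\varphi=e_s$, and so for all $\varphi\in\mathcal V$. Moreover, Eq.~\eqref{symbol} implies $f(p)/f(p+y)\le1+K(|y|+y^4)$. For any orthonormal system $\varphi_k$ in $\mathcal V$, Bessel's inequality now yields
\begin{equation}\label{christoffel}
\begin{aligned}
f(p)\sum_k|\varphi_k(p)|^2&\le\int|\hat\chi(y)|^2\frac{f(p)}{f(p+y)}\,\frac{dy}{2\pi}\\
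&\le\|\chi\|_2^2+K\|\chi\|_2\|\chi'\|_2+K\|\chi''\|_2^2\le\Lambda,
\end{aligned}
\end{equation}
where $\Lambda=L+K\sqrt{1+L}$.

For a real, even, bounded function $b$, let $M_b$ be multiplication by $b$ followed by projection onto $\mathcal V$. By Eq.~\eqref{christoffel}, its Hilbert--Schmidt norm obeys
\begin{equation}\label{HS}
\|M_b\|_2^2\le\sum_k\|b\varphi_k\|^2\le\Lambda\int b^2\,\dpp .
\end{equation}

Under $\Pt_v$ the covariance operator on $\mathcal V$ is $1+A$, with $A=M_a$. The operator $A$ is Hilbert--Schmidt, and $\inf(1+a)>0$. By the Feldman--H\'ajek theorem \cite{ibragimov}, $\Pt_v$ and $\Prob_1$ are equivalent. Let $a_k$ and $\varphi_k$ be the eigenvalues and eigenvectors of $A$, and let $Y_{ik}$ be the corresponding coordinates of the $i$th component of $\X$. These are independent, with variance $1$ under $\Prob_1$ and $1+a_k$ under $\Pt_v$, so
\begin{equation}\label{ell}
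\ell_v=\ln\frac{d\Pt_v}{d\Prob_1}=\frac12\sum_{i,k}\left[\frac{a_k}{1+a_k}Y_{ik}^2-\ln(1+a_k)\right].
\end{equation}

Each $a_k$ is the average of $a(p)$ against the probability density $f|\varphi_k|^2/2\pi$. We apply Jensen's inequality to the non-negative convex function $x-\ln(1+x)$, and then use Eqs.~\eqref{christoffel} and \eqref{HS}. This gives
\begin{equation}\label{moments}
\begin{aligned}
\Et_v\{\ell_v\}&=\frac d2\sum_k\left[a_k-\ln(1+a_k)\right]\le\Lambda I(v),\\
\widetilde{\Var}_v(\ell_v)&=\frac d2\sum_ka_k^2\le Kd\Lambda .
\end{aligned}
\end{equation}

\section{The width of the distribution}\label{width}

\subsection{Arbitrary $H$ and arbitrary $\epsilon$}

Let $1/2\le v\le2$. We pass from $\Prob_v$ to $\Pt_v$ by Eq.~\eqref{key}, and from $\Pt_v$ to $\Prob_1$ by Pinsker's inequality and Eq.~\eqref{moments}. The result is
\[
\left|\E_v\{e^{i\theta S}\}-\E_1\{e^{i\theta S}\}\right|\le2\left(e^{2\eta}-1\right)+\sqrt{2\Lambda I(v)}\le K\sqrt{d(1+L)}\;|\ln v| .
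\]
For other values of $v$ the final bound is trivial once $K\ge2/\ln2$. This proves Eq.~\eqref{A}.

To see what it means for the accuracy, let $D'=D(1+4\delta)$. Suppose that $S$ lies within $\delta D$ of the true coefficient with probability at least $3/4$, under both $\Prob_D$ and $\Prob_{D'}$. For $\theta=\pi/(4\delta D)$ we then have
\[
\E_D\{\cos\theta(S-D)\}\ge\tfrac34\cos\tfrac\pi4-\tfrac14>\tfrac14,
\qquad\E_{D'}\{\cos\theta(S-D)\}<-\tfrac14 .
\]
Equation~\eqref{A} forces $1/2\le4\delta K_H\sqrt{d(1+L)}$, that is,
\begin{equation}\label{cost}
\frac T{t_0}\ge\exp\left(\frac1{64K_H^2\,d\,\delta^2}-1\right).
\end{equation}
In particular, on a fixed window no sequence of single-time estimators converges in probability to the true coefficient for two different values of $D$.

\subsection{The variance for $H=1/2$ and arbitrary $\epsilon$}

For Brownian motion the constants are explicit. Here $r(s)=e^{-|s|/2}$, $f(p)=(p^2+1/4)^{-1}$ and $v=(1-4\lambda)^{-1/2}$. The auxiliary process is the stationary solution of $d\X=-\X\,ds/(2v)+d\mathbf W$, with covariance $ve^{-|s|/2v}$. The formulae of Girsanov and It\^o give
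\[
\ell_v=\frac{1-v^{-1}}4\left(\X_0^2+\X_L^2-dL\right)+\frac{1-v^{-2}}8\int_0^L\X_s^2\,ds-\frac d2\ln v .
\]
This quadratic functional has exponential moments, so $e^{\ell_v}$ is differentiable at $v=1$ in $L^2(\Prob_1)$. Its derivative is $\frac14d(2+L)(\Dh_*-1)$, where
\begin{equation}
\Dh_*=\frac1{d(2+L)}\left(\X_0^2+\X_L^2+\int_0^L\X_s^2\,ds\right).
\end{equation}
Since $e^{-s}+e^{s-L}+\int_0^Le^{-|s-s'|}ds'=2$ on $[0,L]$, we have $\Var_1(\Dh_*)=4/[d(2+L)]$.

Let $S$ be single-time, with mean $D$ and finite variance for every $D$. For $G=e^{i\theta(S-v)}$, the right-hand side of Eq.~\eqref{key} is $O(\theta^2)$. The real part of that inequality shows that $S$ has a finite variance under $\Pt_v$, and the imaginary part then shows that $\Et_v\{S\}=v$. Differentiating $\E_1\{Se^{\ell_v}\}=v$ at $v=1$, we find $\mathrm{Cov}_1(S,\Dh_*)=\Var_1(\Dh_*)$. Hence
\begin{equation}
\Var_D(S)=\frac{4D^2}{d(2+L)}+\Var_D(S-\Dh_*) .
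\end{equation}
The optimum over quadratic weights found in \cite{source,fits} is therefore the exact optimum over all unbiased single-time estimators, at every $\epsilon$.

We can also make Eq.~\eqref{A} explicit. For $\rho_z=ve^{-z|s|/2}$, the function $\rho_z^\sharp$ is positive definite whenever $\re z>0$. The Schwarz--Pick inequality in this half-plane gives $|\Phi'(x)|\le1/(2x)$, so that $|\Et_v\{G\}-\E_v\{G\}|\le\frac12|\ln v|$. In addition,
\[
\E_1\{|e^{\ell_v}-1|\}\le\tfrac12\sqrt{d(2+L)}\,|v-1|+o(|v-1|).
\]
We divide the passage from $D$ to $D'$ into many equal ratios and add the errors. For $H=1/2$, the prefactor $K_H\sqrt{d(1+L)}$ in Eq.~\eqref{A} may thus be replaced by $\frac12\big(1+\sqrt{d(2+L)}\big)$.

\section{Tails of the distribution in $d$ dimensions}\label{tails}

\subsection{Tails of an arbitrary ergodic estimator}

Let $S_L$ be ergodic and fix $v\ne1$. Then $\E_v\{e^{i\theta(S_L-v)}\}\to1$ for each $\theta$, and the right-hand side of Eq.~\eqref{key} tends to zero even though $\eta$ is not small. It follows that $S_L\to v$ in $\Pt_v$-probability as well.

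We can now use Bahadur's change of measure \cite{bahadur}. For $\delta,\delta'>0$,
\[
\Prob_1(|S_L-v|<\delta)\ge e^{-L(I(v)+\delta')}\ \Pt_v\big(|S_L-v|<\delta,\ \ell_v\le L(I(v)+\delta')\big).
\]
The last probability tends to $1$, by Eq.~\eqref{moments} and Chebyshev's inequality. Letting $\delta'\to0$ and restoring $D$, we obtain
\begin{equation}\label{lower}
\liminf_{L\to\infty}\frac1L\ln\Prob_D\left(|S_L/D-v|<\delta\right)\ge-I(v).
\end{equation}
Since $I$ is continuous, this proves the inequalities \eqref{B}.

\subsection{Tails of the least-squares estimator}

The matching upper bound is of the type proved in \cite{bryc}, and we recall its short derivation. Consider on $\mathcal V$ the operator $N=\int_0^Le_s\otimes e_s\,ds$. By Plancherel's theorem,
\[
\langle\varphi,N\varphi\rangle\le\int_{-\infty}^\infty\langle\varphi,e_s\rangle^2\,ds=\langle\varphi,M_f\varphi\rangle ,
\]
so that
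\begin{equation}\label{order}
0\le N\le M_f\le f_{\max}.
\end{equation}
Under $\Prob_1$, the variable $dL\Dh$ is a sum of independent $\chi^2_d$ variables weighted by the eigenvalues of $N$. As $r$ is bounded and integrable, dominated convergence gives
\begin{equation}\label{traces}
\frac1L\tr N^m=\frac1L\int_{[0,L]^m}r(s_1-s_2)\cdots r(s_m-s_1)\,ds_1\cdots ds_m\to\int f^m\,\dpp .
\end{equation}
In particular $\Var_1(\Dh)\sim C_H/(dL)$, and $\Dh$ is ergodic.

We approximate $x^{-1}\ln(1-\lambda x)$ uniformly on $[0,f_{\max}]$ by polynomials and use $\tr N=L$. For $\lambda<1/f_{\max}$ this gives
\[
\frac1L\ln\E_1\{e^{\lambda dL\Dh/2}\}=-\frac d{2L}\tr\ln(1-\lambda N)\to-\frac d2\int\ln(1-\lambda f)\,\dpp .
\]
Markov's inequality, with $\lambda$ related to $v$ by Eq.~\eqref{flambda}, bounds each tail in Eq.~\eqref{B} from above by $\epsilon^{I(v)+o(1)}$. This completes the proof of (B).

For Brownian motion, $\int\ln(1-\lambda f)\,dp/2\pi=\frac12(v^{-1}-1)$ and $\lambda=\frac14(1-v^{-2})$. Hence
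\begin{equation}
I(v)=\frac{d\,(v-1)^2}{8v}\qquad(H=1/2).
\end{equation}
The limits $d/(8v)$ and $dv/8$, for small and large $v$, agree with the two tails found for $\alpha=2$ in \cite{source}.

\section{The limiting distribution in $d$ dimensions}\label{dist}

We now take $v=1+h/\sqrt L$ with $h$ fixed, so that $\lambda\sqrt L\to2h/C_H$. Equations~\eqref{eta} and \eqref{key} give
\begin{equation}\label{close}
\sup_{S,\theta}\left|\Et_v\{e^{i\theta S}\}-\E_v\{e^{i\theta S}\}\right|=O(L^{-1/2}).
\end{equation}
We write $J=d/C_H$, $Z_L=\sqrt L(\Dh-1)$ and $U_L=\sqrt L(S_L-1)$.

\subsection{Expansion of the likelihood}

For a symmetric Hilbert--Schmidt operator $R$ on $\mathcal V$, let $[R]$ be the associated quadratic form in $\X$, summed over components and centred under $\Prob_1$. It is linear in $R$ and has variance $2d\|R\|_2^2$. In particular $[N]=d\sqrt L\,Z_L$. The eigenvalues of $N$ are bounded and $\|N\|_2^2\sim LC_H/2$, so Lyapunov's theorem gives $Z_L\to Z$ in law, with $\Var Z=1/J$.

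By Eq.~\eqref{order}, $\tr N(M_f-N)\ge0$. Together with Eqs.~\eqref{HS} and \eqref{traces}, this gives
\[
\|M_f-N\|_2^2\le\|M_f\|_2^2-\|N\|_2^2\le\tfrac12\Lambda C_H-\|N\|_2^2=o(L).
\]
Since $a-\lambda f=\lambda^2ff_\lambda$, Eq.~\eqref{HS} also gives $\|A-\lambda M_f\|_2=O(\lambda^2\sqrt L)$. Thus $\|A-\lambda N\|_2\to0$ and $\|A\|_2^2\to2h^2/C_H$. The operator norm of $A$ is $O(\lambda)$, so $\|A(1+A)^{-1}-\lambda N\|_2\to0$ as well.

Equation~\eqref{ell} now becomes
\begin{equation}\label{LAN}
\begin{aligned}
\ell_v&=\frac12\left[A(1+A)^{-1}\right]+\frac d2\sum_k\left(\frac{a_k}{1+a_k}-\ln(1+a_k)\right)\\
&=\frac\lambda2[N]-\frac d4\|A\|_2^2+o(1)=hJZ_L-\frac12h^2J+o(1),
\end{aligned}
\end{equation}
where $o(1)$ tends to zero in $\Prob_1$-probability. The auxiliary family is therefore locally asymptotically normal, and its central statistic is the least-squares estimator itself.

\subsection{Regular estimators}

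We use the characteristic-function proof of H\'ajek's convolution theorem \cite{hajek}, which is usually attributed to Bickel. Let $S_L$ be regular, and take a subsequence along which $(U_L,Z_L)\to(U,Z)$ in law under $\Prob_1$. The variables $e^{\ell_v}$ converge in law to $e^{hJZ-h^2J/2}$, which has mean $1$, so they are uniformly integrable. By regularity and Eq.~\eqref{close},
\[
\E\{e^{i\theta U}\}=\lim\Et_v\{e^{i\theta(U_L-h)}\}=\E\left\{e^{i\theta(U-h)+hJZ-h^2J/2}\right\}.
\]
The right-hand side is entire in $h$, so the identity holds for complex $h$. Setting $h=i(\theta'-\theta)/J$, we find
\begin{equation}
\E\left\{e^{i\theta(U-Z)+i\theta'Z}\right\}=e^{-\theta'^2/2J}\cdot e^{\theta^2/2J}\,\E\{e^{i\theta U}\}.
\end{equation}
Hence $U-Z$ is independent of $Z$, and the joint limit does not depend on the subsequence. This is the second assertion of (C).

The limiting distribution of a regular estimator is thus the Gaussian of variance $C_H/d$ convolved with a further law. It equals that Gaussian only if $\sqrt L(S_L-\Dh)\to0$ in probability, so the optimal estimator is asymptotically unique.

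\subsection{Arbitrary estimators}

Without regularity we use the local asymptotic minimax theorem \cite[Theorem~3.11.5]{vw}. It states that, under an expansion of the form \eqref{LAN}, any statistics $U_L$ and any continuous even loss $w\ge0$ that is non-decreasing on $[0,\infty)$ satisfy
\begin{equation}\label{LAM}
\sup_{\mathcal F}\ \liminf_{L\to\infty}\ \max_{h\in\mathcal F}\ \Et_{1+h/\sqrt L}\{w(U_L-h)\}\ge\E\{w(Z)\},
\end{equation}
where $\mathcal F$ ranges over the finite subsets of $\mathbb R$.

Suppose first that $w$ is also constant outside a bounded interval. Up to an additive constant, it is then a uniform limit of Fourier transforms of integrable functions. By Eq.~\eqref{close}, we may replace $\Et$ by $\E$ in Eq.~\eqref{LAM}, and this gives Eq.~\eqref{C}. A general loss in (C) dominates an increasing sequence of such functions that converges to it outside a countable set. Equation~\eqref{C} then follows by monotone convergence.

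Finally, the law of $\Dh/D$ does not depend on $D$. All the moments of $Z_L$ remain bounded, because $Z_L$ is a centred Gaussian quadratic form of bounded variance. So $\Dh$ is regular and attains Eq.~\eqref{C} for losses of polynomial growth. This completes the proof of (C). For $w(x)=x^2$, it shows that no nonlinearity or bias can bring the local worst-case mean squared error asymptotically below $C_HD^2/(dL)$.

\section{Ratios of single-time estimators}\label{ratio}

It is natural to ask whether Eq.~\eqref{A} also holds for distribution functions, which would extend the bounds to ratios of single-time estimators. It does not. The mechanism is related to the singularity of exit distributions on rough boundaries \cite{kaufman,krylov}.

Take $H=1/2$ and any fixed window, and let $B_t$ be one component of the trajectory. Let $b_t$ be an independent Brownian motion with diffusion coefficient $1$, generated by the observer. The processes $V=B+b$ and $V'=(Db-B)/(1+D)$ are independent, and
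\[
b=\frac{V}{1+D}+V'.
\]
Let $\tau$ be the time at which $V$ attains its maximum on $[t_0,T]$. Almost surely it is unique and smaller than $T$. For a path $x$, define
\[
m_n(x,t)=\frac1n\sum_{k=1}^n2^{k/2}\left(x_t-x_{t+2^{-k}}\right).
\]
Since $V'$ is independent of $\tau$, the variable $m_n(V',\tau)$ has mean zero and variance $O(1/n)$.

By Denisov's theorem \cite{denisov}, the process
\[
\frac{V_\tau-V_{\tau+u(T-\tau)}}{\sqrt{2(1+D)(T-\tau)}},\qquad0\le u\le1,
\]
is a Brownian meander independent of $\tau$. Its law is absolutely continuous with respect to that of the modulus $R_u$ of a standard three-dimensional Brownian motion \cite{imhof}. Along any geometric sequence of times, $R_u/\sqrt u$ is stationary and ergodic, with mean $\sqrt{8/\pi}$. Hence $m_n(V,\tau)\to4\sqrt{(1+D)/\pi}$ almost surely, and $m_n(b,\tau)\to4/\sqrt{\pi(1+D)}$ in probability.

The continuous function
\[
g_n(t)=\frac{16}{\pi\left(m_n(b,t)^2+1/n\right)}-1
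\]
depends only on $b$, and $g_n(\tau)\to D$ in probability. By Laplace's method, the ratio
\begin{equation}
D_{n,\beta}=\frac{\int_{t_0}^Tg_n(t)\,e^{\beta b_t}\,e^{\beta B_t}\,dt}{\int_{t_0}^Te^{\beta b_t}\,e^{\beta B_t}\,dt}
\end{equation}
tends almost surely to $g_n(\tau)$ as $\beta\to\infty$.

Let $\nu$ be any probability distribution for $D$, and let $\delta>0$. We choose first $n$ and then $\beta$ so that the probability of $|D_{n,\beta}-D|>\delta$, averaged over $\nu$ and $b$, is below $\delta$. For some fixed realisation of $b$ we then have
\begin{equation}
\int\Prob_D\left(|D_{n,\beta}-D|>\delta\right)\nu(dD)<\delta .
\end{equation}
With $b$ frozen, the numerator and the denominator are single-time integrals with deterministic weights. Their ratio nevertheless reaches any prescribed accuracy on a fixed window, in contrast with Eq.~\eqref{cost}.

In particular, the \emph{sign} of one single-time integral, namely the numerator minus a suitable multiple of the denominator, can separate two values of $D$ with arbitrarily small error. The characteristic function in Eq.~\eqref{A} therefore cannot be replaced by the distribution function. We offer this construction to mark the limit of the bounds, and not as a practical method.

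\section{Conclusions}\label{conc}

We have determined the best distribution that a sum or integral of single-time functions of a Brownian or fractional Brownian trajectory can have as an estimator of $D$. The logarithmic convergence found in \cite{source,fbm} belongs to the whole class. It cannot be cured by nonlinear functions, by a bias, by heavy tails or by recording more frames. Within this class, the least-squares estimator with weight $t^{-1-2H}$ is asymptotically optimal both for typical fluctuations and for deviations by any fixed factor. For Brownian motion, its version with end-point terms has exactly the least variance among unbiased estimators at every resolution.

The proofs of (A), (B) and (C) used only the bounds \eqref{symbol}. They therefore apply to any self-similar Gaussian process whose Lamperti transform has a spectral density of that form. Throughout, $H$ was assumed known, and we have not determined the best constant in Eq.~\eqref{A}. Faster convergence requires leaving the additive class, either through two-time quantities or, in principle, through ratios such as that of Section~\ref{ratio}.

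\end{document}
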